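\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\begin{document}
\title{Pure geometric thick $f(R)$-branes: a no-go theorem and the number of tachyons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{We settle the linear stability problem for flat thick branes in five-dimensional pure metric $f(R)$ gravity, for arbitrary $f$ with $f_R>0$ and $f_{RR}\neq0$. We prove that every smooth solution which localizes gravity along a conformally infinite extra dimension is unstable. The number of scalar tachyons equals the number of critical points of the curvature $R(y)$ whenever the latter is finite, and there is always at least one critical point. Neither a reflection symmetry nor anti de Sitter asymptotics is assumed. For a symmetric brane with one critical point, the tachyon obeys the universal bound $m^2<-R(0)/2$ and couples to matter on the brane. In particular, the two exact models of Zhong and Liu, which were reported to be stable, have one tachyon each. It was missed because the usual master variable is singular on the brane.}
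\maketitle

\section{Introduction}

Brane world models describe the observed universe as a defect in a space-time with more than four dimensions~\cite{RubakovShaposhnikov1983}. Randall and Sundrum showed that the extra dimension may be infinite, since a warped geometry can bind a massless graviton to a thin brane~\cite{RandallSundrum1999}. The mechanism survives when the thin brane is smoothed into a kink of a scalar field~\cite{DeWolfe2000,Gremm2000,Csaki2000}. Such kinks have no tachyons, because their perturbation operators factorize~\cite{DeWolfe2000,Giovannini2001,Kobayashi2002,AybatGeorge2010}.

It would be more economical to build the brane from the metric alone. A natural candidate is $f(R)$ gravity, which is conformally related to general relativity with one scalar~\cite{BarrowCotsakis1988}. Thick branes without matter were constructed numerically in ref.~\cite{Dzhunushaliev2010} and analytically in ref.~\cite{LiuLuWang2012}. Zhong and Liu~\cite{ZhongLiu2015} studied two exact models with a localized graviton, and concluded that both are stable in the tensor, vector, and scalar sectors. Their cubic $f(R)$ was later extended to polynomials of higher degree~\cite{WangGuoFuXie2019}, and solutions of constant curvature were examined in ref.~\cite{Guo2024}. These later works test the tensor modes, whose equation is known for all $f$~\cite{ZhongLiuYang2011}. As far as we know, the scalar sector has not been decided for general $f$, and the conclusion of ref.~\cite{ZhongLiu2015} has not been questioned.

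However, the Einstein-frame scalar of these models is not a kink. It is an even function, which turns around on the brane. Tanaka and Montes conjectured that a background cannot be stabilized if the scalar and the warp factor are stationary at the same point~\cite{TanakaMontes2000}. Lesgourgues and Sorbo proved this for a compact dimension with one thin brane~\cite{LesgourguesSorbo2004}. They also showed that a turning point between two thin branes implies at least one tachyon when the warp factor is monotonic. Theirs is the closest earlier result; compact models with more thin branes are treated in ref.~\cite{Olechowski2024}. A link between nodes and negative modes is also known for scalars on a fixed slice of anti de Sitter (AdS) space~\cite{Toharia2010} and, numerically, for oscillating bounces~\cite{Lavrelashvili2006}. Holographic flows with turning points were argued to be stable in ref.~\cite{Kiritsis2017}, while tachyonic examples were found in ref.~\cite{Faedo2024}. None of these settings is a smooth brane with an infinite bulk on both sides.

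In this paper, we treat all functions $f$ at once. Under the conditions (a)--(c) of the next section, we prove the following statements, where $N$ is the number of critical points of the scalar curvature along the extra dimension.
\begin{enumerate}
\item One always has $N\geq1$, and the brane is always linearly unstable.
\item If $N$ is finite, there are exactly $N$ normalizable scalar modes with $m^2<0$.
\item If the brane is symmetric and $N=1$, then $m^2<-R(0)/2<0$, where the warp factor is normalized to one at the center.
\end{enumerate}
These results reverse the conclusion of ref.~\cite{ZhongLiu2015} on the scalar sector. They do not affect its analysis of the tensor and vector sectors.

In section~\ref{sec2} we show that the curvature must have a critical point. In section~\ref{sec3} we count the tachyons, starting from the regular two-component equations of Aybat and George~\cite{AybatGeorge2010}, and construct growing perturbations. The mass bound is derived in section~\ref{sec4}. In section~\ref{sec5} we apply it to the known exact models and locate the step at which the earlier argument fails. Section~\ref{sec6} contains our conclusions.

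\section{The model and the critical points of the curvature}
\label{sec2}

The action and the background metric are
\begin{align}
S&=\frac{1}{2\kappa_5^2}\int d^5x\sqrt{-g}\,f(R),\\
ds^2&=a^2\eta_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad a=e^{A(y)},
\end{align}
with smooth $f$ and $A$ and with $\eta_{\mu\nu}=\mathrm{diag}(-1,1,1,1)$. The conformal coordinate is defined by $dz=dy/a$. Dots stand for $d/dy$ and primes for $d/dz$. We write $F=f_R(R(y))$.

By a \emph{brane} we mean a solution with three properties:
\begin{itemize}
\item[(a)] $F>0$ and $f_{RR}\neq0$ along the solution;
\item[(b)] $z$ ranges over the whole real line;
\item[(c)] $\int a^3F\,dz<\infty$.
\end{itemize}
Condition (a) says that the graviton is not a ghost and that a regular Einstein frame exists. Condition (b) holds whenever $y$ ranges over the real line and $a$ is bounded. Condition (c) says that the tensor zero mode $a^{3/2}F^{1/2}$ is normalizable~\cite{ZhongLiuYang2011}.

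In terms of
\begin{equation}
\omega=\tfrac13\ln F,\qquad v=\dot\omega,\qquad h=-\dot A,
\end{equation}
the curvature and the field equations~\cite{ZhongLiu2015} are
\begin{align}
R&=8\dot h-20h^2,\label{R}\\
\dot v&=\dot h-hv-3v^2,\label{vdot}\\
f&=8F(\dot h-h^2-3hv).\label{f}
\end{align}
It is useful to define also
\begin{equation}
b=ae^{\omega},\qquad \cH=\frac{b'}{b}=a(v-h),\qquad \sigma=RF-f.
\end{equation}
Condition (c) then reads $\int b^3dz<\infty$. Equations~\eqref{R}--\eqref{f} give
\begin{equation}
\label{NEC}
\cH^2-\cH'=4\omega'^2,\qquad \sigma=12Fh(2v-h).
\end{equation}
From these relations and from the definitions of $R$ and $\sigma$ we obtain
\begin{align}
(a^{3/2})''&=-\tfrac{3}{16}a^{7/2}R,\label{aconv}\\
(b^3)''&=-a^5\sigma,\label{bconv}\\
\sigma'&=RF'.\label{sigma}
\end{align}
Since $F'=f_{RR}R'$, the critical points of $R$ are the zeros of $\omega'$. Their number is $N$, which may be infinite.

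\subsection{Case 1: arbitrary warp factor}

A positive concave function on a half-line cannot decrease toward the infinite end, for otherwise it would reach zero. We use this fact twice.

Suppose that $R$ stays above a positive constant on a half-line of $z$. By eq.~\eqref{aconv}, $a^{3/2}$ is concave there, and hence bounded away from zero. Then $(a^{3/2})''$ stays below a negative constant, which is impossible for a positive function. Thus condition (b) alone implies:
\begin{itemize}
\item[(i)] $R$ does not stay above a positive constant on any half-line.
\end{itemize}
Next, $b^3$ is positive and integrable. It can therefore be neither convex on the whole line nor concave on a half-line. By eq.~\eqref{bconv}:
\begin{itemize}
\item[(ii)] $\sigma$ is positive somewhere, and every half-line contains a point where $\sigma$ is negative.
\end{itemize}

Now assume that $N=0$. Then $R$ and $F$ are strictly monotonic, and we may orient $z$ so that $F'>0$. By (ii), $\sigma$ takes a negative, a positive, and again a negative value as $z$ increases. Equation~\eqref{sigma} then provides two points $z_-<z_+$ with $R(z_-)>0>R(z_+)$. Hence $R$ is decreasing, and $R\geq R(z_-)>0$ for all $z\leq z_-$. This contradicts (i). Therefore, \emph{every brane has $N\geq1$.}

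Condition (b) is needed here. Take $A=-\ln\cosh(ky)$ on the half-line $y>y_0>0$, and
\begin{equation}
\label{half}
F=\sinh\big[\sqrt3\,(\vartheta(y)-\vartheta(y_0))\big],
\end{equation}
where $\vartheta=\arctan\sinh(ky)$. This solves eq.~\eqref{vdot}, and eq.~\eqref{f} defines the corresponding $f(R)$. Conditions (a) and (c) hold and $N=0$, but the space ends at $y_0$, where $F$ vanishes.

\subsection{Case 2: concave warp factor}
\label{sec22}

For the usual bell-shaped warp factors, $F>0$ is the only condition that has to be checked. Let $y$ range over the real line, and suppose that $A$ has a maximum, that $\ddot A<0$, and that $\dot A$ is bounded. Then $a$ is bounded, so (b) holds.

At a zero of $v$, eq.~\eqref{vdot} gives $\dot v=\dot h>0$. So $\dot F$ has at most one zero, and that zero is simple. At the maximum of $A$ we have $R=8\dot h>0$, so by (i) $R$ is not monotonic. A critical point of $R$ must be the unique zero of $\dot F=f_{RR}\dot R$. At that point $f_{RR}\ddot R=\ddot F\neq0$, and at all other points $\dot F\neq0$. Hence $f_{RR}$ never vanishes.

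For large positive $y$, $h$ is bounded away from zero, $v>0$, and $hv\leq\dot h-\dot v$. Thus $v$ is integrable there, and $F$ is bounded. The other end is treated in the same way. Since $a$ decays exponentially, (c) follows. Therefore, \emph{every such solution with $F>0$ is a brane with $N=1$.}

This covers the family
\begin{equation}
\label{cosh}
A=-n\ln\cosh(ky),\qquad n>0.
\end{equation}
The models of ref.~\cite{ZhongLiu2015} have $n=1$ and $n=20$, the first being the solution of ref.~\cite{LiuLuWang2012}. The polynomial models of degree $p\geq3$ have $n=(4p^2-6p+2)/(2p-5)$~\cite{WangGuoFuXie2019}.

\section{Linear perturbations and instability of the solutions}
\label{sec3}

In this section we show that each zero of $\omega'$ produces one unstable direction. To do so, we need variables that remain regular where $\omega'$ or $\cH$ vanishes.

\subsection{The Einstein frame}

By condition (a), the metric $\tilde g_{MN}=e^{2\omega}g_{MN}$ and the field $\omega$ give an equivalent description of the theory~\cite{BarrowCotsakis1988,ZhongLiu2015}. Its action is
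\begin{equation}
S=\frac{1}{2\kappa_5^2}\int d^5x\sqrt{-\tilde g}\,\big[\tilde R-12(\tilde\nabla\omega)^2-24U\big],
\end{equation}
where $U=e^{-5\omega}\sigma/24$ is a smooth function of $\omega$. The background is $\tilde g_{MN}=b^2\eta_{MN}$, and the scalar equation reads
\begin{equation}
\label{KG}
\omega''+3\cH\omega'=b^2U_\omega.
\end{equation}
Differentiating it, we get
\begin{equation}
\label{Uww}
b^2U_{\omega\omega}\,\omega'=\omega'''+\cH\omega''+(3\cH'-6\cH^2)\omega'.
\end{equation}

All zeros of $\omega'$ are simple, and hence isolated. Indeed, if $\omega'=\omega''=0$ at one point, uniqueness for eq.~\eqref{KG} makes $\omega$ constant. Then $(1/b)''=0$ by eq.~\eqref{NEC}. So $b$ is constant by (b), which contradicts (c).

We write the scalar perturbations in the longitudinal gauge:
\begin{equation}
\label{pert}
d\tilde s^2=b^2\big[(1+2\Psi)\eta_{\mu\nu}dx^\mu dx^\nu+(1-4\Psi)dz^2\big],
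\end{equation}
with $\delta\omega=s$. The ratio of the two metric perturbations is fixed by the traceless part of the $\mu\nu$ equation. For modes with $m^2\neq0$ this gauge can always be reached, and it leaves no residual freedom. Let $u=(\Psi,s)$, $\Box=\eta^{\mu\nu}\partial_\mu\partial_\nu$, and $\Delta=\partial_z^2+3\cH\partial_z$. In our normalization, the $\mu z$ equation, the $zz$ equation, and the scalar equation are~\cite{LesgourguesSorbo2004,AybatGeorge2010}
\begin{align}
\cC u&\equiv\Psi'+2\cH\Psi+4\omega's=0,\label{C}\\
\Box\Psi&=4\omega's'+4(\cH\omega'-\omega'')s+8\omega'^2\Psi,\label{zz}\\
\Box s&=-\Delta s-6\omega'\Psi'-4b^2U_\omega\Psi+b^2U_{\omega\omega}s.\label{ds}
\end{align}
The remaining part of the $\mu\nu$ equation is $(b^3\cC u)'=0$, which follows from eq.~\eqref{C}.

We subtract $(\partial_z+\cH)\cC u$ from the right side of eq.~\eqref{zz}, and add $6\omega'\cC u$ to the right side of eq.~\eqref{ds}. The full linearized system becomes
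\begin{equation}
\label{system}
\Box u=Mu,\qquad \cC u=0,
\end{equation}
with
\begin{equation}
\label{M}
M=-\Delta+
\begin{pmatrix}
-4\cH' & -8\omega''\\
-4\omega'' & \;b^2U_{\omega\omega}+24\omega'^2
\end{pmatrix}.
\end{equation}
Up to a rescaling of the fields, this is the operator of ref.~\cite{AybatGeorge2010}. Its coefficients are smooth everywhere. It is symmetric for the scalar product $\langle\cdot,\cdot\rangle$ with norm
\begin{equation}
\|u\|^2=\int b^3(\Psi^2+2s^2)\,dz.
\end{equation}

A \emph{tachyon} is a nonzero profile $u(z)$ of finite norm such that $Mu=m^2u$ with $m^2<0$, and $\cC u=0$. It gives the solution $e^{|m|t}u(z)$ of eq.~\eqref{system}. A proof of stability may ignore the constraint, but a proof of instability has to verify it.

\subsection{The quadratic form and the constraint}

By a test function we mean a continuous, piecewise smooth $u(z)$ of compact support. The quadratic form of $M$ is $Q[u]=\int b^3q\,dz$, where
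\begin{align}
q={}&\Psi'^2+2s'^2-4\cH'\Psi^2-16\omega''\Psi s\nonumber\\
&+2(b^2U_{\omega\omega}+24\omega'^2)s^2.
\end{align}
We denote its bilinear form by $Q(\cdot,\cdot)$. Where $\omega'\neq0$, we define
\begin{align}
\ell&=\cH-\omega''/\omega',\\
\cB u&=s'+\ell s+2\omega'\Psi,\\
J&=2\cH\Psi^2+8\omega'\Psi s+2\ell s^2.
\end{align}
Then
\begin{equation}
\label{square}
q=(\cC u)^2+2(\cB u)^2-b^{-3}(b^3J)'.
\end{equation}
To check this, note that the terms linear in $\Psi'$ and $s'$ cancel on the right side. The coefficients of $\Psi s$ agree by the definition of $\ell$, and those of $\Psi^2$ by eq.~\eqref{NEC}. Those of $s^2$ agree because eqs.~\eqref{NEC} and \eqref{Uww} give
\begin{equation}
\ell^2-\ell'-3\cH\ell=b^2U_{\omega\omega}+16\omega'^2.
\end{equation}

Equation~\eqref{square} is a local version of the superpotential factorization of refs.~\cite{DeWolfe2000,AybatGeorge2010}. It fails globally, since $\ell$ has a simple pole at each zero of $\omega'$. Suppose, however, that $s$ vanishes at all these zeros. Then $\cB u$ is bounded and $J$ is continuous, so that
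\begin{equation}
\label{positive}
Q[u]=\int b^3\big[(\cC u)^2+2(\cB u)^2\big]dz\geq0.
\end{equation}

Equation~\eqref{square} also controls the constraint. With the weight $b^3$ for one-component functions, the formal adjoints are
\begin{align}
\cC^\dagger\gamma&=(-\gamma'-\cH\gamma,\;2\omega'\gamma),\\
2\cB^\dagger\gamma&=(4\omega'\gamma,\;-\gamma'+(\ell-3\cH)\gamma).
\end{align}
Substitution in eq.~\eqref{C} gives $\cC\cB^\dagger=0$. The operator
\begin{equation}
P=M-\cC^\dagger\cC
\end{equation}
has smooth coefficients, and by eq.~\eqref{square} it equals $2\cB^\dagger\cB$ where $\omega'\neq0$. By continuity $\cC P=0$ everywhere, and hence also $P\cC^\dagger=0$. It follows that
\begin{equation}
\label{inter}
\cC M=\cC\cC^\dagger\cC,\qquad MP=P^2=PM.
\end{equation}

We will use cutoff functions $\chi_L(z)=\chi(z/L)$. Here $\chi$ is smooth and even, does not increase for $z>0$, equals one on $[-1,1]$, and vanishes outside $[-2,2]$. For any smooth $u$, integration by parts gives
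\begin{equation}
\label{cut}
Q[\chi_Lu]=\langle\chi_L^2u,Mu\rangle+\|\chi_L'u\|^2.
\end{equation}

\subsection{The negative directions}
\label{sec33}

Let us call the index of $Q$ the supremum of the dimensions of spaces of test functions on which $Q$ is negative definite. If $N$ is finite, eq.~\eqref{positive} holds once $N$ linear conditions are imposed. So the index is at most $N$.

For the opposite inequality, we choose any finite set $z_1,\dots,z_K$ of zeros of $\omega'$. Consider profiles of the form
\begin{equation}
\label{ansatz}
\Psi=c+\cH\xi,\qquad s=\omega'\xi,\qquad (b^3\xi)'=-2b^3c,
\end{equation}
where $c$ is a function of $z$. Using eq.~\eqref{NEC}, one finds
\begin{equation}
\label{null}
\cB u=0,\qquad \cC u=c'.
\end{equation}
For each $j$ we glue two such profiles at $z_j$. With $L$ large, we take
\begin{align}
z>z_j:\quad& c=c_+\chi_L,\quad b^3\xi=2c_+\!\int_z^{\infty}\!\chi_Lb^3d\bar z,\\
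z<z_j:\quad& c=c_-\chi_L,\quad b^3\xi=-2c_-\!\int_{-\infty}^{z}\!\chi_Lb^3d\bar z.
\end{align}
Let $I_+$ and $I_-$ be the values of the two integrals at $z=z_j$. We fix the constants by
\begin{align}
2(c_+I_++c_-I_-)&=b^3(z_j),\\
c_+-c_-&=-\cH(z_j).
\end{align}
Since $I_++I_->0$, there is a unique solution, and it has a finite limit as $L\to\infty$.

The first equation makes $\xi$ jump by one at $z_j$, and the second then makes $\Psi$ continuous. The component $s$ is continuous because $\omega'(z_j)=0$, while $s'$ jumps by $\omega''(z_j)\neq0$. We have thus constructed a test function $u_j$ whose second component vanishes at every zero of $\omega'$. Equations~\eqref{positive} and \eqref{null} and condition (c) give
\begin{equation}
\label{uu}
|Q(u_i,u_j)|\leq\mathrm{const}\int b^3\chi_L'^2\,dz=O(L^{-2}).
\end{equation}

Next, let $e_j=(0,\beta_j)$, where the $\beta_j$ are fixed smooth bumps around the points $z_j$, with disjoint supports and $\beta_j(z_j)=1$. For $|z|<L$ the function $c$ is piecewise constant. Hence $Mu_j=0$ there, except at $z_j$. An integration by parts leaves only the jump of $s'$:
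\begin{equation}
\label{ue}
Q(u_j,e_i)=d_j\delta_{ij},\qquad d_j=-2b^3(z_j)\omega''(z_j)\neq0.
\end{equation}
As $L\to\infty$, the matrix of $Q$ on the $2K$ functions $u_j,e_j$ therefore tends to a direct sum of the blocks
\begin{equation}
\begin{pmatrix}0&d_j\\ d_j&Q[e_j]\end{pmatrix}.
\end{equation}
Each block has determinant $-d_j^2<0$, and hence one negative eigenvalue. So for large $L$ the matrix has $K$ negative eigenvalues. Therefore, \emph{the index of $Q$ equals $N$}, whether $N$ is finite or infinite. By mollification, the index is unchanged if only smooth test functions are admitted.

\subsection{The number of tachyons}
\label{sec34}

Now let $N$ be finite. We choose smooth functions with $\zeta_1^2+\zeta_2^2=1$, such that $\zeta_1$ has compact support and equals one near all zeros of $\omega'$. For every test function,
\begin{equation}
\label{IMS}
Q[u]=\sum_{i=1}^2\big(Q[\zeta_iu]-\|\zeta_i'u\|^2\big).
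\end{equation}
The matrix in eq.~\eqref{M} is bounded on the support of $\zeta_1$, and $Q[\zeta_2u]\geq0$ by eq.~\eqref{positive}. Thus $M$ is bounded below.

If $Mu=m^2u$ and $u$ has finite norm, eq.~\eqref{cut} gives
\begin{equation}
\label{limit}
\lim_{L\to\infty}Q[\chi_Lu]=m^2\|u\|^2.
\end{equation}
So there is no such solution with $m^2$ below the lower bound of $M$. This means that $M$ is essentially self-adjoint on smooth test functions, and no boundary condition at infinity remains to be chosen. By the min-max principle~\cite{ReedSimon}, the dimension of its negative spectral subspace is the index of $Q$. Hence the negative spectrum consists of exactly $N$ eigenvalues, counted with multiplicity. The eigenfunctions are smooth, since they solve a regular system of ordinary differential equations.

It remains to verify the constraint. Let $u$ be an eigenfunction with $m^2<0$, and put $\gamma=\cC u$. By eqs.~\eqref{IMS} and \eqref{limit}, $Q[\zeta_2\chi_Lu]$ stays bounded as $L\to\infty$. Equation~\eqref{positive} then shows that $\int b^3\gamma^2dz<\infty$. By eq.~\eqref{inter}, $\cC\cC^\dagger\gamma=m^2\gamma$. Multiplying this equation by $b^3\chi_L^2\gamma$ and integrating, we get
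\begin{equation}
0\leq\|\cC^\dagger(\chi_L\gamma)\|^2=\int b^3(m^2\chi_L^2+\chi_L'^2)\gamma^2dz.
\end{equation}
The right side tends to $m^2\int b^3\gamma^2dz$, and so $\gamma=0$.

Therefore, \emph{a brane with finite $N$ has exactly $N$ linearly independent tachyons, and the rest of its scalar spectrum is nonnegative.}

\subsection{The growth of localized perturbations}
\label{sec35}

We finally show that the instability can be triggered in a bounded region of space. The argument uses the method of logarithmic convexity~\cite{Levine1970}, and it also covers infinite $N$. In this subsection, norms and scalar products include an integration over the three spatial coordinates $\mathbf{x}$.

Since $N\geq1$, there is a smooth test function with $Q<0$. Multiplying it by a sufficiently wide bump in $\mathbf{x}$, we obtain a smooth, compactly supported $X_0(\mathbf{x},z)$ with $\|X_0\|=1$ and
\begin{equation}
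E[X_0]\equiv\langle X_0,(M-\nabla_{\mathbf{x}}^2)X_0\rangle=-\mu^2,\qquad\mu>0.
\end{equation}
Let $X$ solve $\Box X=MX$ with $X=X_0$ and $X_t=0$ at $t=0$. This is a linear wave system with smooth coefficients on five-dimensional Minkowski space. So $X$ exists for all $t$, and it is smooth with compact spatial support. Its energy is conserved:
\begin{equation}
\label{energy}
\|X_t\|^2+E[X]=-\mu^2.
\end{equation}

For $\rho=\|X\|$ we then have $(\rho^2)_{tt}=4\|X_t\|^2+2\mu^2$. In particular, $\rho>1$ and $\rho_t>0$ for $t>0$. Since $|\rho_t|\leq\|X_t\|$, we also have $(\ln\rho)_{tt}\geq\mu^2/\rho^2$. Multiplying by $(\ln\rho)_t$ and integrating, we find
\begin{equation}
\label{rho}
\rho_t^2\geq\mu^2(\rho^2-1),\qquad\rho\geq\cosh\mu t.
\end{equation}

The field $X$ need not satisfy the constraint. But $u=PX$ solves both equations in \eqref{system}, because $\cC P=0$ and $MP=PM$. By eqs.~\eqref{energy} and \eqref{rho},
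\begin{equation}
\langle X,PX\rangle\leq E[X]\leq-\mu^2-\rho_t^2\leq-\mu^2\rho^2.
\end{equation}
The Cauchy--Schwarz inequality now gives
\begin{equation}
\|u(t)\|\geq\mu^2\cosh\mu t.
\end{equation}

This growth is not a gauge effect. The background is conformally flat, so the linearized Weyl tensor is gauge invariant. Its $\mu z\nu z$ components are a nonzero multiple of the traceless part of $\partial_\mu\partial_\nu\Psi$. They determine a $\Psi$ of compact spatial support, and $s$ then follows from eq.~\eqref{C}.

Therefore, \emph{every brane is linearly unstable: it has a smooth perturbation, with compactly supported initial data, that grows at least exponentially.}

Note that the form of $U$ entered this section only through $N\geq1$. So the same count holds for any canonical scalar with a smooth potential in general relativity, provided that $z$ covers the real line and $b^3$ is integrable. Such a thick brane is free of scalar instabilities of this kind if and only if the scalar is monotonic.

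\section{The mass of the tachyon}
\label{sec4}

An instability might be tolerated if $f$ could be tuned to make it slow. We now exclude this for all symmetric branes with $N=1$. Let $A$ be even, with $A(0)=0$ and $z=0$ at $y=0$, and write $R_0=R(0)$.

We first determine the signs of the background quantities. At the center $h=v=\sigma=0$, and for $y>0$ both $R$ and $F$ are strictly monotonic. By (ii), $\sigma$ is positive at some $y>0$ and negative at a larger one. So $RF'$ takes first a positive and then a negative value, and $R$ changes sign. By (i), $R$ must be decreasing. Hence $R_0>0$, and $\dot R<0<v$ for $y>0$.

Equations~\eqref{R} and \eqref{vdot} imply
\begin{equation}
\frac{d(h-v)}{dy}=v(h-v)+4v^2,\qquad\frac{d(a^5\dot h)}{dy}=\frac{a^5\dot R}{8}.
\end{equation}
The first relation gives $h>v>0$, and so $a<1$, for $y>0$. The second shows that $a^5\dot h$ decreases. If it ever became negative, $h'=a\dot h$ would stay below a negative constant on a half-line of $z$, which contradicts $h>0$. Thus $\dot h\geq0$.

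Our trial function is
\begin{equation}
u_0=(F^{-2},F^{-2}).
\end{equation}
It has finite norm, because $F\geq F(0)$. For $Mu_0$, eq.~\eqref{M} gives
\begin{align}
(Mu_0)_1+2(Mu_0)_2=F^{-2}\big[&2\omega''+54\cH\omega'-60\omega'^2\nonumber\\
&-4\cH'+2b^2U_{\omega\omega}\big].\label{trial}
\end{align}
In the $y$ coordinate we have $\omega'=av$, $\cH=a(v-h)$, and
\begin{align}
\omega''&=a^2(\dot h-2hv-3v^2),\\
\cH'&=a^2(h^2-2hv-3v^2),\\
b^2U_{\omega\omega}&=\frac{a^2}{24}\Big(\frac{9F}{f_{RR}}+4R-\frac{25f}{F}\Big)\nonumber\\
&=a^2\Big(\frac{\dot R}{8v}-7\dot h+5h^2+25hv\Big).
\end{align}
The terms in $hv$ and $v^2$ cancel in eq.~\eqref{trial}, and the square bracket equals $a^2[\dot R/(4v)-12\dot h+6h^2]$. Using eqs.~\eqref{R} and \eqref{cut}, we obtain
\begin{align}
Q[\chi_Lu_0]&+\frac{R_0}{2}\|\chi_Lu_0\|^2\nonumber\\
&=6\int_{y>0}\chi_L^2\,wG\,dy+O(L^{-2}),\label{Rayleigh}
\end{align}
where $w=a^2F^{-3}$ and
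\begin{equation}
G=a^2\Big(\frac{\dot R}{12v}-\frac R2-8h^2\Big)+\frac{R_0}{2}.
\end{equation}

To bound the integral, we define
\begin{equation}
D(y)=-\int_0^ya^2\dot R\,d\bar y\geq0.
\end{equation}
From eq.~\eqref{R},
\begin{equation}
\frac{d}{dy}\big[a^2(R+8h^2)\big]=a^2\dot R+24a^2h^3.
\end{equation}
Hence $a^2(R+8h^2)\geq R_0-D$, and
\begin{equation}
G\leq-\frac{\dot D}{12v}+\frac D2-4a^2h^2.
\end{equation}
On the other hand, $\dot w=-(2h+9v)w$ and eq.~\eqref{vdot} give
\begin{equation}
\frac{d}{dy}\Big(\frac wv\Big)=-6w-\frac{w(\dot h+hv)}{v^2}\leq-6w.
\end{equation}
The last two inequalities combine into
\begin{equation}
wG\leq-\frac{d}{dy}\Big(\frac{wD}{12v}\Big)-4wa^2h^2.
\end{equation}

The function $wD/v$ is nonnegative. It tends to zero at the center, where $D=O(y^2)$ and $v\simeq R_0y/8$. Since $\chi_L^2$ does not increase, an integration by parts gives
\begin{equation}
\int_{y>0}\chi_L^2\,wG\,dy\leq-4\int_{y>0}\chi_L^2\,wa^2h^2dy.
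\end{equation}
The right side is negative and does not increase with $L$. So eq.~\eqref{Rayleigh} is negative for large $L$, and the lowest eigenvalue of $M$ lies below $-R_0/2$. By section~\ref{sec34}, this eigenvalue belongs to the unique tachyon.

Thus, \emph{for every symmetric brane with $N=1$, and for every $f$, the tachyon satisfies}
\begin{equation}
\label{bound}
m^2<-\tfrac12R(0)=4\ddot A(0)<0.
\end{equation}
Its $e$-folding time is shorter than $\sqrt{2/R(0)}$. The signs found above also show that $f_{RR}<0$ on these branes, the sign responsible for the Dolgov--Kawasaki instability in four dimensions~\cite{DolgovKawasaki2003}.

\section{The exact models and gravity on the brane}
\label{sec5}

For the family \eqref{cosh} we have $R_0=8nk^2$. By section~\ref{sec22}, each of its members has exactly one tachyon, and
\begin{equation}
m^2<-4nk^2.
\end{equation}
This gives $m^2<-4k^2$ and $m^2<-80k^2$ for the two models of ref.~\cite{ZhongLiu2015}, and $m^2<-56k^2$ for the quartic model of ref.~\cite{WangGuoFuXie2019}.

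Let us look at the tachyon near the center, for any brane of section~\ref{sec4}. If $s(0)$ vanished, eqs.~\eqref{positive} and \eqref{limit} would give $m^2\geq0$. So $s(0)\neq0$. The mode has definite parity, because it is unique. It is therefore even, and a $Z_2$ orbifold projection does not remove it. At $z=0$, where $\omega''=R_0/8$, eq.~\eqref{zz} reduces to
\begin{equation}
\label{center}
\Psi(0)=\frac{R_0}{2|m^2|}\,s(0)\neq0.
\end{equation}

We can now see why the mode was missed. Up to constant factors, the analysis of ref.~\cite{ZhongLiu2015} uses
\begin{equation}
\hat{\mathcal G}=b^{3/2}\Big(s-\frac{\omega'}{\cH}\Psi\Big),\qquad\theta=b^{3/2}\frac{\omega'}{\cH}.
\end{equation}
It infers $m^2\geq0$ from the factorized equation
\begin{equation}
\Big(\partial_z+\frac{\theta'}{\theta}\Big)\Big(-\partial_z+\frac{\theta'}{\theta}\Big)\hat{\mathcal G}=m^2\hat{\mathcal G}.
\end{equation}
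Near the center $\omega'\simeq R_0z/8$, and eq.~\eqref{NEC} gives $\cH\simeq-R_0^2z^3/48$. Hence $\theta''/\theta\simeq6/z^2$, and the tachyon has
\begin{equation}
\hat{\mathcal G}\simeq\frac{6\,b^{3/2}(0)\,\Psi(0)}{R_0\,z^2}.
\end{equation}
The metric perturbation is smooth, but the master variable has a double pole. The integration by parts that would prove $m^2\geq0$ is then not allowed. Requiring $\hat{\mathcal G}$ to be normalizable imposes $\Psi(0)=0$, a condition that does not follow from the field equations.

The tachyon is also visible to observers on the brane. The Jordan-frame metric induced at $z=0$ is $(1+2\Psi-2s)\eta_{\mu\nu}$. By eqs.~\eqref{bound} and \eqref{center},
\begin{equation}
\Psi(0)-s(0)=-\Big(1-\frac{R_0}{2|m^2|}\Big)s(0)\neq0.
\end{equation}
So matter at the center couples linearly to the unstable mode through the trace of its energy-momentum tensor. This applies in particular to the point masses with which Newton's law is derived from the tensor modes.

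\section{Conclusions}
\label{sec6}

We studied flat thick branes in pure metric $f(R)$ gravity without specifying $f$. We first showed that localization of gravity forces the scalar curvature to have a critical point. We then showed that each critical point contributes exactly one negative direction to the scalar sector. As a result, every such brane has growing perturbations that satisfy all the linearized equations. For symmetric branes with one critical point, which include the exact models of refs.~\cite{ZhongLiu2015,WangGuoFuXie2019}, the growth rate exceeds $\sqrt{R(0)/2}$.

A stable brane with localized gravity must therefore give up one of our assumptions. It may contain bulk matter or other curvature invariants, it may be curved, or its extra dimension may end, as in the example \eqref{half}. We also did not treat solutions on which $f_R$ or $f_{RR}$ has a zero, where the Einstein frame breaks down. Our analysis is linear, and the final state of the instability remains to be found.

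\end{document}
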